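\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\one{\mathbf{1}}

\title{Sharp equidistribution for regular continued fraction convergents and mediants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dajani, Kraaikamp and Sanderson derive the metric theory of the convergents and mediants of $x$ from the relative equidistribution of the orbit of $(x,1)$ under Ito's natural extension of the Farey tent map. We determine how fast this orbit equidistributes, and how close to the singularity of the invariant measure it does so. After $n$ partial quotients, the almost sure order of the discrepancy for convex sets, at distance $1/z$ from the singularity, is found for all $2\le z\le n\log n$; at the end of this range equidistribution breaks down. For fixed regions which reach the singularity we give a sharp integral test. Laws of the iterated logarithm for the generalised Doeblin--Lenstra and L\'evy theorems follow.
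\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In 1989, Ito (\cite{I}) constructed a natural extension $(\Omega,\bar\mu,\F)$ of the Farey tent map on the square $\Omega=[0,1]^2$. The points $(x_k,y_k)=\F^k(x,1)$ correspond to the \emph{regular continued fraction} ({\sc rcf}) convergents and mediants of an irrational $x$, so that a subregion of $\Omega$ selects a subsequence of these fractions. Building on work of Jager (\cite{J}) and of Brown and Yin (\cite{BY}), Dajani, Kraaikamp and Sanderson (\cite{DKS}) turned this into a general theory. It rests on their Theorem 4.8, which asserts that for almost every $x$,
\begin{equation}\label{ratio}
\lim_{N\to\infty}\frac{\sum_{k<N}\one_S(x_k,y_k)}{\sum_{k<N}\one_R(x_k,y_k)}=\frac{\bar\mu(S)}{\bar\mu(R)}
\end{equation}
for regions $S,R$ of finite measure and null boundary. From (\ref{ratio}) they obtain the Doeblin--Lenstra law (\cite{BJW}), its analogues for mediants (\cite{B}) and a generalisation of L\'evy's Theorem.

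Two questions remain. First, as is pointed out in \cite[\S5]{DKS}, the ergodic method gives no speed of convergence. Second, every neighbourhood of the origin has infinite measure. The proof of (\ref{ratio}) covers the closure of a region by an open set of nearly the same measure, so it applies only to regions bounded away from the origin. We regard that case as known. An error in the statement and proof of Theorem 4.8 has been reported by its authors in a corrigendum\footnote{We have seen only the opening of the abstract of \cite{DKSc}. Nothing below depends on it.} (\cite{DKSc}).

This paper answers both questions. Follow the orbit through $n$ partial quotients, and let $D_n(z)$ be the largest error in the number of visits to a convex set from which $[0,1/z]^2$ has been removed. Theorem \ref{disc} shows that, almost surely and up to absolute constants, the upper envelope of $D_n(z)$ is
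\begin{equation}\label{Phi}
\Phi(n,z):=\sqrt{nz\log\log n}+\frac{z\log\log n}{\log\big(e+\frac zn\log\log n\big)},\qquad 2\le z\le n\log n.
\end{equation}
The upper bound is uniform in $z$, and it is attained along every non-decreasing sequence $z=z_n$. The main term for $\Omega$ itself has order $n\log z$, so equidistribution persists for $z=o(n\log n)$ and no further. In arithmetic terms, the number of convergents and mediants $p/q$ with $q\le Q$ and $q|qx-p|\le z$ is asymptotic to
\[\frac{12}{\pi^2}(1+\log z)\log Q\qquad\text{uniformly for}\quad 1\le z=o(\log Q\log\log Q),\]
and this range is optimal (Corollary \ref{range}).

For fixed regions which reach the origin, thicken each point $p$ to a ball of radius $\phi(|p|)$. Theorem \ref{test} states that (\ref{ratio}) holds for all regions whose thickening has finite measure \emph{if and only if}
\[\int_0^1\log\phi(r)\,dr>-\infty.\]
In particular, finite measure suffices when the boundary has upper box dimension less than two. On the other hand, there is a single region of finite measure and null boundary for which (\ref{ratio}) and the Doeblin--Lenstra and L\'evy-type theorems all fail for almost every $x$. Finally, for fixed regions with a mild boundary condition, Theorems \ref{lil} and \ref{levy} give the speed in the latter two theorems as exact laws of the iterated logarithm.

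The closest earlier results concern the {\sc rcf}-convergents alone. Philipp and Stackelberg (\cite{PS}) proved the law of the iterated logarithm for $\log q_n$. Aggarwal and Ghosh (\cite{AG}) obtained the error $O(n^{-1/2}\log^{3/2+\varepsilon}n)$ in the Doeblin--Lenstra law for differentiable test functions; they also treat higher dimensions and fractal measures, which we do not. Philipp proved uniform laws of the iterated logarithm for convex sets and independent points (\cite{P73}), and for distribution functions of weakly dependent real variables (\cite{P77}). The scale $n\log n$ is familiar from Diamond and Vaaler (\cite{DV}) and from Haynes's count of all mediants (\cite{H}). Our tools are Gordin's martingale approximation (\cite{Go}) and chaining with brackets (see \cite{O}). We apply them separately at each distance from the origin, letting the number of partial quotients on which a bracket depends grow with its accuracy, so that no logarithm is lost.

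The paper is arranged as follows. In \S\ref{back} we fix notation and cut the orbit into excursions, and \S\ref{max} contains the maximal inequalities. The two equidistribution theorems are proved in \S\ref{equi}, and their metrical consequences in \S\ref{metric}.

\section{Background, definitions and notation}\label{back}

Throughout, $x=[0;a_1,a_2,\dots]$ is irrational with convergents $p_j/q_j$, and \emph{almost every} refers to Lebesgue measure. Constants implied by $\ll$, $\asymp$ and $O$ are absolute unless stated otherwise. We use two classical facts (see \cite{IK}). For almost every $x$, $\log q_n\sim\pi^2n/(12\log2)$ (L\'evy), and $a_n\ge b_n$ infinitely often if and only if $\sum1/b_n=\infty$ (Borel--Bernstein).

\subsection{Ito's natural extension}
Let $|\cdot|$ be the maximum norm on $\mathbb R^2$, and set $\Omega_z:=[0,1/z]^2$ and $\Gamma_w:=\Omega_w\backslash\Omega_{2w}$. The map
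\[\F(x,y):=\begin{cases}\big(\frac{x}{1-x},\frac{y}{1+y}\big),&x\le1/2,\\ \big(\frac{1-x}{x},\frac1{1+y}\big),&x>1/2,\end{cases}\]
preserves the measure $\bar\mu$ whose density at $p=(x,y)$ is $(x+y-xy)^{-2}\asymp|p|^{-2}$. For $k=a_1+\dots+a_j+\lambda$ with $0\le\lambda<a_{j+1}$, write $j_k:=j$. The point $(x_k,y_k)$ corresponds to the fraction
\[\frac{u_k}{s_k}:=\frac{\lambda p_j+p_{j-1}}{\lambda q_j+q_{j-1}},\]
and by \cite[Proposition 5.1]{DKS} its approximation coefficient is
\[\Theta_k:=s_k|s_kx-u_k|=h(x_k,y_k),\qquad\text{where}\quad h(x,y):=\Big(x+\frac y{1-y}\Big)^{-1}.\]
Let $S_z:=\{h\le z\}$. The set $\Omega\backslash S_z$ is convex, and for $z\ge1$,
\begin{equation}\label{Sz}
\{p\in\Omega\ |\ |p|\ge1/z\}\subset S_z\subset\Omega\backslash\Omega_{4z},\qquad\bar\mu(S_z)=1+\log z.
\end{equation}
For the last equality, substitute $t=y/(1-y)$, which turns $d\bar\mu$ into $dx\,dt/(x+t)^2$.

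A \emph{continuity set} is a set with null boundary. As in \cite{DKS}, a continuity set $R$ with $0<\bar\mu(R)<\infty$ is called \emph{proper inducible}. We write $\bar\mu_R$ for the normalised restriction of $\bar\mu$ to $R$ and $\F_R$ for the first-return map. Let $N_0:=0$, and let $N_1<N_2<\cdots$ be the positive times at which $(x_k,y_k)\in R$. A superscript $R$ refers to this subsequence; for instance, $s_n^R:=s_{N_n}$. We call a set \emph{tame} if for some $\alpha\in(0,1]$ the $\varepsilon$-neighbourhood of its boundary has area $O(\varepsilon^\alpha)$, that is, if the boundary has upper box dimension less than two.

\subsection{Excursions}
Let $G$ be the Gauss map and $a(\xi):=\lfloor1/\xi\rfloor$. The natural extension $\G(\xi,\eta):=(G\xi,1/(a(\xi)+\eta))$ is ergodic for the probability measure $d\PP:=d\xi\,d\eta/((1+\xi\eta)^2\log2)$ on $\Omega$. For $\omega=(\xi,\eta)$ with $\xi$ irrational, the \emph{excursion} of $\omega$ consists of the $a=a(\xi)$ points
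\[P_\lambda(\omega):=\Big(\frac1{a-\lambda+G\xi},\ \frac1{\lambda+1+\eta}\Big),\qquad0\le\lambda<a.\]
One checks that $\F P_\lambda=P_{\lambda+1}$ for $\lambda<a-1$ and that $\F P_{a-1}=P_0\G$. Hence the orbit of $(x,1)$ is the concatenation of the excursions of
\[\omega_j:=\G^j(x,0)=(G^jx,\ q_{j-1}/q_j),\qquad j\ge0.\]
Let $f_S(\omega)$ be the number of points of the excursion of $\omega$ which lie in $S$. The map $P_\lambda$ carries $(\log2)\PP$ on $\{a>\lambda\}$ to $\bar\mu$ on the strip $H_{\lambda+1}:=[0,1]\times(\frac1{\lambda+2},\frac1{\lambda+1}]$, so $\E f_S=\bar\mu(S)/\log2$. Set
\[M_n(S):=\sum_{j<n}f_S(\omega_j),\qquad\Delta_n(f):=\sum_{j<n}f(\omega_j)-n\E f,\qquad\Delta_n(S):=\Delta_n(f_S).\]
Then
\begin{equation}\label{sandwich}
M_n(S)\le\sum_{k<N}\one_S(x_k,y_k)\le M_{n+1}(S)\qquad\text{for }n=j_N.
\end{equation}

For $m\ge0$ and positive integers $b_{1-m},\dots,b_{m+1}$, the associated \emph{$m$-box} is the set of points
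\[\big([0;b_1,\dots,b_{m+1}+s],\ [0;b_0,b_{-1},\dots,b_{1-m}+t]\big),\qquad s\in(0,1)\backslash\mathbb Q,\quad t\in[0,1]\]
(for $m=0$ the second coordinate is $t$). A point with irrational coordinates lies in exactly one $m$-box. The following properties are read off from the definitions; (E3) uses that a continued fraction cylinder of rank $m$ has length at most $2^{-m}$.
\begin{enumerate}
\item[(E1)] At most $2z$ points of an excursion lie outside $\Omega_z$.
\item[(E2)] $|P_\lambda(\xi,\eta)|\ge\xi$. In particular, if $w\in\mathbb N$ and the excursion meets $\Omega_w$, then $a(\xi)\ge w$.
\item[(E3)] If $\omega,\omega'$ lie in the same $m$-box, then $|P_\lambda(\omega)-P_\lambda(\omega')|\le2^{-m}|P_\lambda(\omega)|$.
\item[(E4)] For $j\ge m$ and any $y$, the points $\omega_j$ and $\G^j(x,y)$ lie in the same $m$-box.
\end{enumerate}

\subsection{The partial quotients as a stationary process}
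Write $(x,y)=([0;a_1,a_2,\dots],[0;a_0,a_{-1},\dots])$. Then $\G$ is the shift on the stationary process $(a_i)_{i\in\mathbb Z}$, and $1/w\le\PP(a_1\ge w)\le2/w$ for $w\in\mathbb N$. Let $\mathcal A_i$ be the $\sigma$-algebra generated by $(a_l)_{l\le i}$. The process is exponentially $\psi$-mixing (\cite[\S1.3]{IK}): there is a $\theta<1$ such that, for $k\ge1$ and any event $E$ determined by $(a_l)_{l\ge i+k}$,
\begin{equation}\label{psi}
|\PP(E\,|\,\mathcal A_i)-\PP(E)|\ll\theta^k\PP(E).
\end{equation}
For such $E$ one also has
\begin{equation}\label{quasi}
\tfrac12\PP(E)\le\PP(E\,|\,\mathcal A_i)\le2\PP(E),
\end{equation}
because the density of $\PP$ with respect to the product of its marginals lies in $[\log2,2\log2]$. By (\ref{quasi}) and the conditional Borel--Cantelli lemma, events which depend on successive disjoint blocks of partial quotients occur infinitely often almost surely if their probabilities have infinite sum. Stationary sums are denoted by
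\[\Sigma_n(g):=\sum_{j<n}(g\circ\G^j-\E g).\]
A statement about $x$ which holds $\PP$-almost surely holds for almost every $x$.

\section{Maximal inequalities}\label{max}

\subsection{Functions of finitely many partial quotients}
We use Freedman's inequality (\cite{Fr}): if a martingale starting at $0$ has increments bounded by $b$, and the sum of their conditional variances is at most $V$, then its maximal absolute value exceeds $r$ with probability at most $2\exp(-r^2/(2V+2br))$.

\begin{lem}\label{bern}
There is an absolute constant $c$ with the following property. If $g$ is a function of $M$ consecutive partial quotients, $|g|\le b$ and $\E g^2\le v$, then for all $n,t\ge1$,
\[\PP\Big(\max_{l\le n}|\Sigma_l(g)|>c\big(\sqrt{nMvt}+Mbt\big)\Big)\le2Me^{-t}.\]
\end{lem}
\begin{proof}
We may assume $v\le b^2$. Fix $0\le r<M$ and set $Y_i:=g\circ\G^{r+iM}-\E g$. Let $\mathcal B_i$ be generated by all partial quotients up to the end of the block on which $Y_i$ depends. By (\ref{psi}),
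\[U_i:=\sum_{k\ge1}\E(Y_{i+k}\,|\,\mathcal B_i)\qquad\text{satisfies}\qquad|U_i|\ll\E|g|\le\sqrt v.\]
The variables $d_i:=Y_i+U_i-U_{i-1}$ are martingale differences with $|d_i|\ll b$, and $\E(d_i^2\,|\,\mathcal B_{i-1})\ll v$ by (\ref{quasi}). At most $n/M+1$ indices $i$ are involved. So, outside an event of probability $2e^{-t}$, all the relevant partial sums of the $Y_i$ are $O(\sqrt{nvt/M}+bt)$. Now add over the $M$ values of $r$.
\end{proof}

\subsection{Brackets}
\begin{defn}\label{brackets}
Let $B,w\ge1$. A class $\mathcal H$ of functions is \emph{$(B,w)$-bracketed} if for each $k\ge0$ there are an integer $m_k\le B(k+1)$ and a partition of $\mathcal H$ into at most $\exp(B2^{k/2})$ parts, with the following property. For each part, let $g_k^+(\omega)$ and $g_k^-(\omega)$ be the supremum and infimum of $f(\omega')$ over all $f$ in the part and all $\omega'$ in the $m_k$-box of $\omega$. Then
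\[0\le g_k^-\le g_k^+\le Bw,\qquad\E g_k^+\le B,\qquad\E(g_k^+-g_k^-)\le B2^{-k}.\]
\end{defn}

\begin{prop}\label{chain}
Let $\mathcal H$ be $(B,w)$-bracketed, let $n,t\ge1$, and suppose $X:=n/(wt)\ge1$. Outside an event of probability $O(e^{-t})$, the following hold for all $l\le n$, with constants depending only on $B$:
\begin{enumerate}
\item[(i)] $|\Delta_l(f)|\ll\sqrt{nwt}$ for all $f\in\mathcal H$;
\item[(ii)] $|\Delta_l(f)-\Delta_l(f')|\ll(2^{-r/5}+X^{-1/10})\sqrt{nwt}$ whenever $2^r\le X^{2/3}$ and $f,f'$ belong to the same part of the $r^{\text{th}}$ partition.
\end{enumerate}
\end{prop}
\begin{proof}
For $f\in\mathcal H$, let $g_k^\pm$ be the brackets of the part containing $f$, and put $g_{-1}^+:=0$. As $f$ varies, there are at most $2\exp(2B2^{k/2})$ functions of the form $g=g_k^+-g_k^-$ or $g=g_k^+-g_{k-1}^+$. Each depends on $O(k+1)$ consecutive partial quotients and satisfies $|g|\ll w$ and $\E|g|\ll2^{-k}$, so $\E g^2\ll w2^{-k}$. Apply Lemma \ref{bern} to all of them, with $t+3B2^{k/2}$ in place of $t$. The exceptional probabilities add up, over all $k$, to $O(e^{-t})$. Outside the exceptional event, every such $g$ satisfies
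\begin{equation}\label{link}
\max_{l\le n}|\Sigma_l(g)|\ll wt\big(\sqrt{k+1}\,2^{-k/4}X^{1/2}+(k+1)2^{k/2}\big).
\end{equation}

Define $K$ by $2^K\le X^{2/3}<2^{K+1}$. By (E4), $f(\omega_j)$ lies between $g_K^-\circ\G^j$ and $g_K^+\circ\G^j$ for $j\ge m_K$. Therefore
\[|\Delta_l(f)-\Sigma_l(g_K^+)|\le Bwm_K+|\Sigma_l(g_K^+-g_K^-)|+2Bn2^{-K}.\]
Here $n2^{-K}\le2wtX^{1/3}$. Telescoping from $g_K^+$ down to $g_r^+$ and using (\ref{link}), we find for $0\le r\le K$ that
\[|\Delta_l(f)-\Sigma_l(g_r^+)|\ll wt\big(2^{-r/5}X^{1/2}+X^{1/3}\log(2X)\big)\ll(2^{-r/5}+X^{-1/10})\sqrt{nwt}.\]
This gives (ii). The case $r=0$, together with (\ref{link}) for $g=g_0^+$, gives (i).
\end{proof}

\subsection{Convex sets}
Bronshtein (\cite{Br}) showed that the non-empty convex subsets of the unit square can be divided into $\exp(O(\varepsilon^{-1/2}))$ families of Hausdorff diameter at most $\varepsilon$. If convex sets $C,C'$ are at Hausdorff distance at most $\varepsilon$, then every point of $C\triangle C'$ is within $O(\varepsilon)$ of $\partial C$. This is clear for $C'\backslash C$. For $p\in C\backslash C'$, take a line through $p$ with $C'$ on one side; moving a distance $3\varepsilon$ from $p$ along the normal on the other side, one must leave $C$.

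\begin{lem}\label{convex}
Let $C$ range over the convex subsets of $\Omega$.
\begin{enumerate}
\item[(i)] There is an absolute $B$ such that $\{f_{C\cap\Gamma_w}\}_C$ is $(B,w)$-bracketed for every $w\ge1$.
\item[(ii)] If $R$ is tame and bounded away from the origin, then $\{f_{C\cap R}\}_C$ is $(B,1)$-bracketed for some $B=B(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We may assume $C\subset\Omega_w$. Divide these sets into $\exp(O(2^{k/2}))$ families of diameter at most $2^{-k}/w$, with the empty set on its own, and let $m_k:=k+1$. By (E1), $g_k^+\le4w$.

Fix a family and a member $C$. The difference $g_k^+(\omega)-g_k^-(\omega)$ is at most the number of $\lambda$ for which
\[P_\lambda(\omega')\in C'\cap\Gamma_w\qquad\text{and}\qquad P_\lambda(\omega'')\notin C''\cap\Gamma_w\]
for some $C',C''$ in the family and some $\omega',\omega''$ in the box of $\omega$. For such $\lambda$, (E3) shows that $|P_\lambda(\omega)|\asymp1/w$ and that $P_\lambda(\omega)$ is within $O(2^{-k}/w)$ of $\partial C\cup\partial\Gamma_w$. These curves have length $O(1/w)$. So $g_k^+-g_k^-\le f_U$ for a set $U$ of area $O(2^{-k}w^{-2})$ on which the density of $\bar\mu$ is $O(w^2)$. Hence $\E(g_k^+-g_k^-)\ll2^{-k}$. Since $\bar\mu(\Gamma_w)\ll1$, also $\E g_k^+\ll1$.

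(ii) Repeat the argument with the families for $w=1$, with $R$ in place of $\Gamma_w$, and with $m_k:=\lceil(k+1)/\alpha\rceil$. The $2^{-m_k}$-neighbourhood of $\partial R$ then has area $O_R(2^{-k})$.
\end{proof}

\section{The equidistribution of orbits}\label{equi}

\subsection{The order of the discrepancy}
Define
\[D_n(z):=\sup_{C\subset\Omega\text{ convex}}\Big|M_n(C\backslash\Omega_z)-\frac{n}{\log2}\,\bar\mu(C\backslash\Omega_z)\Big|.\]
With $L:=\log\log n$, the function in (\ref{Phi}) is $\Phi(n,z)=n\Psi(zL/n)$, where $\Psi(Y):=\sqrt Y+Y/\log(e+Y)$. The quotient $\Psi(Y)/\sqrt Y$ increases and $\Psi(Y)/Y$ decreases. Thus $\Phi$ changes by a bounded factor when $n$ or $z$ does, and $\sum_{i\ge0}\Phi(n,2^{-i}z)\ll\Phi(n,z)$.

\begin{thm}\label{disc}
There are absolute constants $c_1,c_2>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For almost every $x$ and all sufficiently large $n$,
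\[D_n(z)\le c_2\Phi(n,z)\qquad\text{for all}\quad2\le z\le n\log n.\]
\item[(ii)] If $(z_n)$ is non-decreasing and $2\le z_n\le n\log n$ for large $n$, then for almost every $x$,
\[D_n(z_n)\ge c_1\Phi(n,z_n)\qquad\text{for infinitely many }n.\]
\end{enumerate}
\end{thm}
\begin{proof}
Throughout the proof, $n=2^i$ is large. For a positive integer $w$ we write $Y:=wL/n$ and $\ell:=\log(e+Y)$.

(i) We claim that, outside an event of probability $O(e^{-3L})=O(i^{-3})$,
\begin{equation}\label{annulus}
\max_{l\le n}\sup_C|\Delta_l(C\cap\Gamma_w)|\ll\Phi(n,w).
\end{equation}
If $Y\le1/3$, this follows from Lemma \ref{convex} and Proposition \ref{chain} with $t=3L$.

Suppose $Y>1/3$, and let $r:=\lceil AL/\ell\rceil$ for a large absolute constant $A$. By (\ref{quasi}), the probability that at least $r$ of $a_1,\dots,a_n$ are $\ge w$ is at most
\[\binom nr\Big(\frac4w\Big)^r\le\Big(\frac{4en}{rw}\Big)^r\le\Big(\frac{4e\ell}{AY}\Big)^r\le e^{-r\ell/2}\le e^{-3L}.\]
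If this does not happen, (E1) and (E2) give $M_n(\Gamma_w)\le4w(r-1)\le4AnY/\ell$. Also $n\bar\mu(\Gamma_w)\ll n\ll nY/\ell$. This proves the claim.

There are $O(i)$ powers of two $w\le n\log n$. By the Borel--Cantelli lemma, almost surely (\ref{annulus}) holds for all of them once $i$ is large. Let $n/2<l\le n$ and $2\le z\le l\log l$. The set $C\backslash\Omega_z$ is the disjoint union of the sets $C\cap\Gamma_w$ over the powers of two $w<z$, with $(C\cap\Omega_z)\cap\Gamma_w$ removed for the last $w$. Summing (\ref{annulus}) gives $D_l(z)\ll\Phi(n,z)\ll\Phi(l,z)$.

(ii) Let $w:=\lfloor z_n/2\rfloor$ and, for a large absolute integer $A$, let
\[T:=\Big[0,\frac1{Aw}\Big]\times\Big(\frac1{2w},\frac1w\Big].\]
This rectangle is disjoint from $\Omega_{z_l}$ for every $l\ge n$. When $\eta<1$, the function $f_T$ equals
\[g:=\min\{w,\ \max\{0,\ a_1-(A+1)w+2\}\},\]
which vanishes for $a_1<Aw$ and equals $w$ for $a_1\ge(A+2)w$. Hence $\E g\le2/A$ and $\E g^2\asymp w/A$. By (\ref{psi}), $\E\Sigma_N(g)^2\ge N(\E g^2-O(A^{-2}))$. We fix $A\ge4$ so large that this is $\gg Nw$.

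We next show that for some absolute $c>0$ and all $N\ge1$,
\begin{equation}\label{block}
\PP\big(\Sigma_N(g)\ge c\max\{\sqrt{Nw},w\}\big)\ge c\min\{1,N/w\}.
\end{equation}
If $N\ge w$, Lemma \ref{bern} gives $\E\Sigma_N(g)^4\ll(Nw)^2$. By H\"older's inequality $\E|\Sigma_N(g)|\gg\sqrt{Nw}$. As $\Sigma_N(g)$ has mean zero, the same bound holds for its positive part, and the Paley--Zygmund inequality gives (\ref{block}). If $N<w$, then by (\ref{quasi}) and the second moment method, one of $a_1,\dots,a_N$ is at least $(A+2)w$ with probability $\gg N/w$. In that event $\Sigma_N(g)\ge w-2N/A\ge w/2$.

Now let $r:=\lceil\varepsilon L/\ell\rceil$ for a small absolute $\varepsilon>0$, and let $N:=\lfloor n/r\rfloor$. Let $E_i$ be the event that each of the $r$ sums $\Sigma_N(g)\circ\G^{n+kN}$, $0\le k<r$, satisfies the inequality in (\ref{block}). By (\ref{quasi}),
\[\PP(E_i)\ge\big(\tfrac c2\min\{1,N/w\}\big)^r.\]
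If $r=1$, this is $\gg1/\log n$, since $w\le n\log n$. If $r\ge2$, then $r\le2\varepsilon L/\ell\le L$ and $N/w\ge1/(2Y)$. In this case $\PP(E_i)\ge e^{-O(r\ell)}\ge e^{-O(\varepsilon L)}$, which is at least $1/\log n$ for small $\varepsilon$. Thus $\PP(E_i)\gg1/i$ in both cases. On $E_i$,
\begin{equation}\label{jump}
\Delta_{n+rN}(T)-\Delta_n(T)\gg\sqrt{rnw}+rw\gg n\big(\sqrt{Y/\ell}+Y/\ell\big)\gg\Phi(n,z_n).
\end{equation}

Call $i$ \emph{good} if $z_{2n}\le8z_n$. Since $2\le z_n\le n\log n$, at most $(1/3+o(1))I$ of the indices $i\le I$ are not good, so $\sum1/i$ diverges over the good indices. The events $E_i$ depend on disjoint blocks of partial quotients. Hence almost surely $E_i$ occurs for infinitely many good $i$. For each such $i$, (\ref{jump}) yields $l\in\{n,n+rN\}$ with $D_l(z_l)\ge|\Delta_l(T)|\gg\Phi(n,z_n)\gg\Phi(l,z_l)$.
\end{proof}

\begin{remark}
In the range of the theorem $\Phi(n,z)\gg z$. So by (E1) and (\ref{sandwich}), the bound in (i) also holds when the orbit is stopped in the middle of an excursion. In particular, if $S$ and $R$ are bounded away from the origin and are finite Boolean combinations of convex sets, the error in (\ref{ratio}) is $O_{S,R}(\sqrt{\log\log j_N/j_N})$.
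\end{remark}

\subsection{Regions which reach the origin}
A \emph{gauge} is a non-decreasing function $\phi$ on $(0,1]$ with $0<\phi(r)\le r/2$. For $K\subset\Omega$, set
\[K^\phi:=\{p'\in\Omega\ |\ |p'-p|<\phi(|p|)\text{ for some }p\in K\backslash\{(0,0)\}\}.\]

\begin{thm}\label{test}
Let $\phi$ be a gauge.
\begin{enumerate}
\item[(i)] Suppose that $\int_0^1\log\phi(r)\,dr>-\infty$ and $\bar\mu(K^\phi)<\infty$. Then for almost every $x$, (\ref{ratio}) holds simultaneously for all continuity sets $S,R$ with $\bar\mu(R)>0$ whose intersections with some neighbourhood of the origin lie in $K$.
\item[(ii)] Suppose that $\int_0^1\log\phi(r)\,dr=-\infty$. Then there is a proper inducible $R\supset H_1$ with $\bar\mu(R^\phi)<\infty$ such that, for almost every $x$ and every $z>0$,
\[\liminf_{N\to\infty}\frac{\sum_{k<N}\one_{H_1}(x_k,y_k)}{\sum_{k<N}\one_R(x_k,y_k)}=\liminf_{n\to\infty}\frac{\#\{k<n\ |\ \Theta_k^R\le z\}}n=\liminf_{n\to\infty}\frac{\log s_n^R}n=0.\]
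\end{enumerate}
\end{thm}
\begin{proof}
(i) The function $\log\phi$ is integrable for the Gauss measure, so the ergodic theorem gives $\log\phi(G^jx)=o(j)$ almost surely. Thus $2^{-j}<\phi(G^jx)$ for large $j$. For such $j$, suppose $p:=P_\lambda(\omega_j)\in K\cap\Omega_z$, and let $p':=P_\lambda(\G^j(x,y))$. By (E2)--(E4),
\[|p'-p|\le2^{-j}<\phi(G^jx)\le\phi(|p|),\]
so $p'\in K^\phi\cap\Omega_{z/2}$. Applying the ergodic theorem to the orbit of $(x,y)$, we obtain almost surely, for all integers $z\ge2$,
\begin{equation}\label{tight}
\limsup_{n\to\infty}\frac{M_n(K\cap\Omega_z)}n\le\frac{\bar\mu(K^\phi\cap\Omega_{z/2})}{\log2}.
\end{equation}
The right-hand side tends to $0$ as $z\to\infty$.

Fix $x$ satisfying (\ref{tight}) and Theorem \ref{disc}(i), and let $S$ be as in the statement. Approximating $S$ from inside and outside by finite unions of rectangles gives $M_n(S\backslash\Omega_z)/n\to\bar\mu(S\backslash\Omega_z)/\log2$ for each $z$. For large $z$ we have $S\cap\Omega_z\subset K$, so (\ref{tight}) gives $M_n(S)/n\to\bar\mu(S)/\log2<\infty$. The same holds for $R$, and (\ref{ratio}) follows from (\ref{sandwich}).

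(ii) Put $\phi_i:=\phi(2^{-i})$ and $I:=\{i\ge1\ |\ \phi_i\le2^{-4i}\}$. For $i\in I$ let
\[\ell_i:=\min\{2^i,\ \tfrac14\log(1/\phi_i)\}.\]
By monotonicity of $\phi$, the series $\sum_i2^{-i}\log(1/\phi_i)$ diverges. The terms with $i\notin I$ have a finite sum, and truncating the terms of a divergent series at a constant preserves divergence. Hence
\begin{equation}\label{div}
\sum_{i\in I}2^{-i}\ell_i=\infty.
\end{equation}
Let $\mathcal Y_i$ be the set of rationals in $[2^{-i-1},2^{-i}]$ with denominator at most $e^{\ell_i}$, and define
\[Z_i:=[0,2^{-i}]\times\mathcal Y_i,\qquad R_i:=\bigcup_{y\in\mathcal Y_i}[0,2^{-i}]\times[y-\phi_i,y],\qquad R:=H_1\cup\bigcup_{i\in I}R_i.\]
We have $\#\mathcal Y_i\le e^{2\ell_i}\le\phi_i^{-1/2}$. So $R_i^\phi$ has area $O(2^{-i}\phi_i^{1/2})=O(8^{-i})$, and $|p|\ge2^{-i-2}$ on this set. Hence $\bar\mu(R_i^\phi)\ll2^{-i}$ and $\bar\mu(R^\phi)<\infty$. The boundary of $R$ is contained in a countable union of segments, so $R$ is proper inducible.

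Fix an integer $b\ge2$. Let $E_j$ be the event that $2^{i+2}\le a_{j+1}<2^{i+3}$ for some $i\in I$ with $\ell_i\ge bj$. By (\ref{div}),
\[\sum_{j\ge1}\PP(E_j)\gg\sum_{i\in I}2^{-i}\lfloor\ell_i/b\rfloor=\infty,\]
so almost surely $E_j$ occurs infinitely often. By L\'evy's Theorem, $q_{j+1}\le e^{2j}$ for large $j$. Take a large $j$ for which $E_j$ occurs, and consider the $2^i$ values of $\lambda$ with $2^i\le\lambda+1<2^{i+1}$. The first coordinate of $P_\lambda(\omega_j)$ is less than $2^{-i}$. The second is
\[\frac{q_j}{(\lambda+1)q_j+q_{j-1}}\in[2^{-i-1},2^{-i}],\]
with denominator at most $q_{j+1}\le e^{2j}\le e^{\ell_i}$. So this one excursion has at least $2^i\ge\ell_i\ge bj$ points in $Z_i\subset R$.

At the last of these points the orbit has made $n\ge bj$ visits to $R$. By then it has made only $O_z(j)$ visits to $H_1$ and $S_z$, by (E1), and $\log s_n^R\le\log q_{j+1}\le2j$. Since $b$ is arbitrary, the three lower limits vanish.
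\end{proof}

The Doeblin--Lenstra and L\'evy-type theorems of \cite{DKS} (Theorems 5.2 and 5.29) are deduced there from (\ref{ratio}), with $S=S_z\cap R$ and $S=(1/2,1]\times[0,1]$. They therefore hold for every $R$ in part (i). The case $K=\varnothing$ is that of regions bounded away from the origin. The next corollary gives a condition on the boundary alone, which every tame region satisfies.

\begin{cor}\label{boundary}
Let $R$ be proper inducible, and suppose that the $\varepsilon$-neighbourhood of $\partial R$ has area $O(|\log\varepsilon|^{-\gamma})$ as $\varepsilon\to0$. If $\gamma>2$, then for almost every $x$, (\ref{ratio}) holds for all continuity sets $S\subset R$ and all continuity sets $S$ bounded away from the origin. For $\gamma=2$ this is false in general.
\end{cor}
\begin{proof}
Choose $\beta\in(2/\gamma,1)$ and let $\phi(r):=\frac r2\exp(-r^{-\beta})$, so that $\log\phi$ is integrable. For $w\ge2$, the points of $(R^\phi\backslash R)\cap\Gamma_w$ are within $\phi(2/w)$ of $\partial R$. They form a set of measure $O_R(w^{2-\beta\gamma})$, which is summable over the powers of two. So Theorem \ref{test}(i) applies with $K=R$.

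For $\gamma=2$, take the region constructed in Theorem \ref{test}(ii) for $\phi(r):=\frac r2e^{-1/r}$. Here $\ell_i\asymp2^i$. The sets $R_i$ with $e^{2\ell_i}\le\varepsilon^{-1/2}$ contribute $O(\varepsilon^{1/2})$ to the area of the $\varepsilon$-neighbourhood of $\partial R$. The others lie in a square of side $O(1/|\log\varepsilon|)$.
\end{proof}

\begin{remark}
Theorem \ref{test} is a criterion for classes of regions. For an individual region there is not even a zero--one law. Let $E$ be a measurable set of irrationals in $(0,1)$, invariant under $x\mapsto1-x$. Let $\mathcal O$ be the union of the orbits $(x_k,y_k)_{k\ge1}$ over all irrational $x\notin E$. The second coordinate allows such an orbit to be run backwards uniquely to $(x_1,1/2)$, so the orbits of $x$ and $x'$ meet only if $x'\in\{x,1-x\}$. With $Z_i$ as above, $R:=H_1\cup(\mathcal O\cap\bigcup_iZ_i)$ is proper inducible. For $S=H_1$, (\ref{ratio}) holds for every $x\in E$ and fails for almost every $x\notin E$.
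\end{remark}

\section{Metrical results}\label{metric}

In this section implied constants may depend on $x$ and on the regions involved, unless stated otherwise.

\subsection{Large approximation coefficients}
Let $\mathcal N(Q,z)$ be the number of {\sc rcf}-convergents and mediants $p/q$ of $x$ with $1\le q\le Q$ and $q|qx-p|\le z$. For fixed $z$, the factor $1+\log z$ below is the one found by Bosma (\cite{B}).

\begin{cor}\label{range}
For almost every $x$, and any function $Z(Q)=o(\log Q\log\log Q)$,
\[\mathcal N(Q,z)\sim\frac{12}{\pi^2}(1+\log z)\log Q\qquad\text{as }Q\to\infty,\text{ uniformly for }1\le z\le Z(Q).\]
For almost every $x$ and every $\varepsilon>0$, this fails for $Z(Q)=\varepsilon\log Q\log\log Q$.
\end{cor}
\begin{proof}
Let $q_n\le Q<q_{n+1}$, so that $n\sim(12\log2/\pi^2)\log Q$. The excursions with $j<n$ give denominators at most $Q$, and those with $j\ge n+2$ give denominators greater than $Q$. By (E1) and (\ref{Sz}), $\mathcal N(Q,z)=M_n(S_z)+O(z)$. As $\Omega\backslash S_z$ is convex, $|\Delta_n(S_z)|\le2D_n(4z)$. Thus Theorem \ref{disc} gives
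\[\mathcal N(Q,z)=\frac n{\log2}(1+\log z)+O(\Phi(n,4z)).\]
For $z\le\sqrt n$ the error is $o(n)$. For $\sqrt n<z=o(n\log n)$ it is $o(n\log n)$, because $\Phi(n,\delta n\log n)\sim\delta n\log n$ for fixed $\delta>0$. This proves the first claim.

For the second, assume $\varepsilon\le1$. Take one of the infinitely many $n$ with $a_{n+1}\ge n\log n$, and let $z:=\lfloor\varepsilon n\log n\rfloor$. For large $n$, $z\le Z(q_n)$. By (\ref{Sz}), $P_\lambda(\omega_n)\in S_z$ for $1\le\lambda\le z-2$, so $\mathcal N(q_{n+1},z)-\mathcal N(q_n,z)\ge z-2$. The asymptotic formula would make this difference $o(n\log n)$.
\end{proof}

\subsection{The speed in the Doeblin--Lenstra-type theorems}
Call a set $S$ \emph{thin} if $f_S\ll a_1^\gamma$ for some $\gamma<1/2$. By (E1), sets bounded away from the origin are thin. We use Stout's theorem (\cite{St}): the partial sums of a stationary ergodic sequence of martingale differences of variance $\sigma^2<\infty$, divided by $\sqrt{2n\log\log n}$, almost surely have upper limit $\sigma$.

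\begin{lem}\label{single}
Let $g(\xi,\eta)$ be a linear combination of $\log\xi$ and of functions $f_S$ with $S$ tame and thin. Then $\sigma(g):=\lim_nn^{-1/2}\|\Sigma_n(g)\|_2$ exists, and for almost every $x$ and either sign,
\[\limsup_{n\to\infty}\frac{\pm\Delta_n(g)}{\sqrt{2n\log\log n}}=\sigma(g).\]
If $\sigma(g)=0$, then $g-\E g=U-U\circ\G$ for some $U\in L^2(\PP)$.
\end{lem}
\begin{proof}
If $f_S$ is not constant on the $m$-box of $\omega$, then by (E3) some $P_\lambda(\omega)$ is within $2^{-m}$ of $\partial S$. By (E2), either $\xi\le1/z$ or this point lies outside $\Omega_z$. So the probability of this event is $O(1/z+z^22^{-\alpha m})$, which is $O(2^{-\alpha m/3})$ for $z=2^{\alpha m/3}$. By (E4) and the Borel--Cantelli lemma, almost surely $f_S(\omega_j)=f_S(\G^j(x,y))$ for all large $j$. Hence $\Delta_n(g)=\Sigma_n(g)+O(1)$.

Since $a_1^\gamma\in L^p$ for some $p>2$, H\"older's inequality also shows that $f_S$ is exponentially close in $L^2$ to a function which is constant on $m$-boxes. The same holds for $\log\xi$. Write $g_k:=g\circ\G^k-\E g$. Taking $m$ about $k/2$ and using (\ref{psi}), we see that both series in
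\[U:=\sum_{k\ge0}\E(g_k\,|\,\mathcal A_0)-\sum_{k\ge1}\big(g_{-k}-\E(g_{-k}\,|\,\mathcal A_0)\big)\]
converge geometrically in $L^2$. Then
\[g-\E g=d+U-U\circ\G,\qquad\text{where}\quad d:=\sum_{k\in\mathbb Z}\big(\E(g_k\,|\,\mathcal A_1)-\E(g_k\,|\,\mathcal A_0)\big).\]
The functions $d\circ\G^j$ are martingale differences, so $\sigma(g)=\|d\|_2$. Since $U\circ\G^n=o(\sqrt n)$ almost surely, Stout's theorem completes the proof.
\end{proof}

For the next theorem, write
\[c_C:=\bar\mu_R(C\cap R),\qquad g_C:=f_{C\cap R}-c_Cf_R,\qquad\sigma_R(C):=\sigma(g_C)\sqrt{\log2/\bar\mu(R)}.\]

\begin{thm}\label{lil}
Let $R$ be proper inducible, tame and bounded away from the origin, and let $\mathcal C$ be a non-empty family of convex subsets of $\Omega$. Then for almost every $x$,
\[\limsup_{n\to\infty}\ \sup_{C\in\mathcal C}\frac{\big|\#\{k<n\ |\ (x_k^R,y_k^R)\in C\}-nc_C\big|}{\sqrt{2n\log\log n}}=\sup_{C\in\mathcal C}\sigma_R(C)<\infty.\]
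In particular, there is a constant $\kappa_R\in(0,\infty)$ such that for almost every $x$,
\[\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\ \sup_{z>0}\Big|\frac1n\#\{k<n\ |\ \Theta_k^R\le z\}-\bar\mu_R(S_z\cap R)\Big|=\kappa_R.\]
\end{thm}
\begin{proof}
We first show that almost surely
\begin{equation}\label{unif}
\limsup_{l\to\infty}\sup_{C\in\mathcal C}\frac{|\Delta_l(g_C)|}{\sqrt{2l\log\log l}}=\sup_{C\in\mathcal C}\sigma(g_C)<\infty.
\end{equation}
The inequality `$\ge$' follows from Lemma \ref{single}, applied to countably many $C$. For the converse, fix $r$ and consider the $r^{\text{th}}$ partition from Lemma \ref{convex}(ii). If $C,C'$ belong to the same part, then $|c_C-c_{C'}|\ll2^{-r}$. Apply Proposition \ref{chain} with $n=2^i$ and $t=2\log\log n$. Almost surely, for all large $l$ and all such pairs,
\[|\Delta_l(g_C)-\Delta_l(g_{C'})|\ll2^{-r/5}\sqrt{l\log\log l},\]
with a constant depending only on $R$. Choose one member of $\mathcal C$ from each part which contains one, and apply Lemma \ref{single} to these finitely many sets. The left-hand side of (\ref{unif}) is then finite, and at most $\sup_{\mathcal C}\sigma(g_C)+O(2^{-r/5})$. Letting $r\to\infty$ gives (\ref{unif}).

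Put $J(n):=j_{N_n}$. As $f_R$ is bounded, $n=M_{J(n)}(R)+O(1)$, whence $J(n)\sim n\log2/\bar\mu(R)$. The function $g_C$ has mean zero and vanishes on excursions which miss $R$. So, uniformly in $C$,
\[\#\{k<n\ |\ (x_k^R,y_k^R)\in C\}-nc_C=\Delta_l(g_C)+O(1)\qquad\text{for }J(n)\le l\le J(n+1).\]
The first assertion now follows from (\ref{unif}).

For the second, take $\mathcal C=\{\Omega\backslash S_z\}_{z>0}$. It remains to show that $\sigma(g_C)>0$ for some $C\in\mathcal C$. If $\sigma(g_C)=0$, then $g_C=U-U\circ\G$. With $\chi:=\one_{C\cap R}-c_C\one_R$, define $W$ almost everywhere on $\Omega$ by
\[W(P_\lambda(\omega)):=U(\omega)-\sum_{\lambda'<\lambda}\chi(P_{\lambda'}(\omega)).\]
Then $W-W\circ\F=\chi$, so $W-W\circ\F_R=\one_C-c_C$ on $R$. Thus $e^{2\pi iW}$ is an eigenfunction of $\F_R$ with eigenvalue $e^{2\pi ic_C}$. Now $\F_R$ preserves $\bar\mu_R$ and has only countably many eigenvalues, whereas $c_C$ takes every value in $(0,1)$ as $z$ varies. Hence $\kappa_R>0$.
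\end{proof}

Theorem \ref{lil} applies to every proper inducible region for which a limiting distribution is computed in \cite[\S5.1]{DKS}. For $R=H_1$, integration by parts gives the error $O(\sqrt{\log\log n/n})$ in the Doeblin--Lenstra law, simultaneously for all test functions of bounded variation.

\subsection{The speed in the L\'evy-type theorem}
Here the region may reach the origin.

\begin{thm}\label{levy}
Let $R$ be proper inducible, tame and thin, and put $\rho:=\pi^2/(12\bar\mu(R))$. There is a constant $\tau_R\in(0,\infty)$ such that for almost every $x$ and either sign,
\[\limsup_{n\to\infty}\frac{\pm(\log s_n^R-\rho n)}{\sqrt{2n\log\log n}}=\tau_R,\qquad\limsup_{n\to\infty}\frac{\pm\big(\log|x-u_n^R/s_n^R|+2\rho n\big)}{\sqrt{2n\log\log n}}=2\tau_R.\]
\end{thm}
\begin{proof}
Let $g:=-\log\xi-\rho f_R$. Since $\E(-\log\xi)=\pi^2/(12\log2)$, we have $\E g=0$. Almost surely $a_j\ll j^{1+\varepsilon}$ for each $\varepsilon>0$, so $f_R(\omega_j)$ and $g(\omega_j)$ are $O(j^\delta)$ for some $\delta\in(0,1/2)$. With $J=J(n)$ as before, $n=M_J(R)+O(J^\delta)$, and Lemma \ref{single} gives $J\sim n\log2/\bar\mu(R)$. Moreover,
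\[q_{J-1}\le s_n^R\le q_{J+1},\qquad\frac1{2q_{J+1}^2}<\Big|x-\frac{u_n^R}{s_n^R}\Big|<\frac1{q_{J-1}^2},\qquad\log q_J=-\sum_{j<J}\log G^jx+O(1)\]
(for the first two, see the proof of \cite[Theorem 5.29]{DKS}). Hence both $\log s_n^R-\rho n$ and $-\frac12\log|x-u_n^R/s_n^R|-\rho n$ equal $\Delta_J(g)+O(n^\delta)$.

As $R$ has an interior point, (E3) provides a box all of whose excursions meet $R$. By (\ref{quasi}), the probability that the word defining this box is absent from $r$ successive blocks of partial quotients is exponentially small in $r$. So almost surely $J(n+1)-J(n)\ll\log n$, and $\Delta_l(g)$ varies by $o(\sqrt n)$ for $J(n)\le l\le J(n+1)$. Lemma \ref{single} now gives both upper limits, with $\tau_R=\sigma(g)\sqrt{\log2/\bar\mu(R)}$.

Suppose that $\sigma(g)=0$, so that $g=U-U\circ\G$, and put $v:=e^{2\pi iU/\rho}$. Since $f_R$ is integer-valued,
\begin{equation}\label{cob}
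\exp\Big(\frac{2\pi i}\rho\log\Pi_n\Big)=\frac{v\circ\G^{-n}}{v\circ\G^{n+1}},\qquad\text{where}\quad\Pi_n:=\prod_{j=-n}^n[a_{j+1};a_{j+2},\dots].
\end{equation}
On $\{a_1=1\}$, let $\iota(\xi,\eta):=(\xi/(1+\xi),\eta)$ be the map which changes $a_1$ into $2$. It distorts $\PP$ by a bounded factor. Approximating $v$ in $L^1$ by functions of finitely many partial quotients, we see that $v\circ\G^k\circ\iota-v\circ\G^k\to0$ in $L^1(\{a_1=1\})$ as $|k|\to\infty$. On the other hand, $\Pi_n$ is the product of $1/\xi+[0;a_0,\dots,a_{1-n}]$ and a factor which does not involve $a_1$. Comparing (\ref{cob}) at $\omega$ and at $\iota(\omega)$, and letting $n\to\infty$, gives
\[\log\frac{1+1/\xi+\eta}{1/\xi+\eta}\in\rho\mathbb Z\qquad\text{almost everywhere on }\{a_1=1\}.\]
This is absurd, so $\tau_R>0$.
\end{proof}

\begin{eg}
The exponent $1/2$ in the definition of a thin set is optimal. For $\beta>1$, the cusp $R:=\{(x,y)\in\Omega\ |\ x\le y^\beta\}$ is proper inducible and tame, and $f_R\asymp a_1^{1/\beta}$ for large $a_1$. By Corollary \ref{boundary}, $\log s_n^R\sim\rho n$ for every $\beta>1$, and Theorem \ref{levy} gives the speed when $\beta>2$. Now let $\beta\le2$. For infinitely many $j$ we have $a_{j+1}\ge j\log j$. During such an excursion $n\asymp j$ increases by $\gg\sqrt{j\log j}$, while $\log s_n^R$ changes by $O(\log j)$. Hence $|\log s_n^R-\rho n|\gg\sqrt{n\log n}$ infinitely often, and the law of the iterated logarithm fails.
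\end{eg}

\end{document}
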